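# A Gross–Zagier formula for mock plectic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darmon and Fornea proved that their mock plectic invariant $\mathcal Q$ is a Selmer class if and only if $L(E/K,1)=0$. They conjectured that it is then a regulator of two rational points. When $E/\mathbb Q$ has root number $-1$, we prove that the localisation of $\mathcal Q$ at $p$ is non-zero if and only if $L''(E/K,1)\neq0$. In that case $\mathcal Q$ is a non-zero rational multiple of the conjectured regulator. For root number $+1$ we determine the localisation and give a criterion for non-vanishing.

## 1. Introduction

### 1.1. Setting

Let $E/\mathbb Q$ be an elliptic curve of conductor $N=Mp$, with $p\ge5$ a prime not dividing $M$. Assume that $E[p]$ is irreducible, which is automatic if $N=p$. Let $f$ be its newform, $a_p=\pm1$ the $p$-th coefficient, $V=V_p(E)$, and $\delta$ the Kummer map. Fix a parametrisation $\varphi_E:X_0(N)\to E$ with $\varphi_E(\infty)=0$, and embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\overline{\mathbb Q}_p$.

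Call an imaginary quadratic field *admissible* if its discriminant is less than $-4$ and prime to $N$, and every prime dividing $M$ splits in it. Let $K$ be admissible, of discriminant $D$, with $p$ inert. Write $H_c$ for its ring class field of conductor $c$.

Quadratic characters are allowed to be trivial. Let $\chi$ be a genus character of $K$. It corresponds to quadratic Dirichlet characters $\chi_1,\chi_2$ whose discriminants $D_1,D_2$ are coprime and have product $D$. Number them so that
$$\chi_1(p)=-a_p,\qquad \chi_2(p)=a_p .$$
Let $E_i$ be the twist of $E$ by $\chi_i$. Then $E_1$ is non-split at $p$, $E_2$ is split, and $L(E/K,\chi,s)=L(E_1,s)L(E_2,s)$. The two curves have the same root number $\varepsilon$. If $\chi=1$, they are $E$ and its twist by $K$, in some order.

We view $E_i(\mathbb Q)$ inside $E(\mathbb Q(\sqrt{D_i}))\subset E(K_p)$. Let $\log_E:E(K_p)\cong K_p^\times/q^{\mathbb Z}\to K_p$ be given by Tate's uniformisation and the branch $\log_q$ with $\log_q(q)=0$. We write $F$ for a copy of $K_p$ used as a coefficient field, and extend $\log_E$ $F$-linearly to Selmer classes.

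Choose $\varpi$ in the upper half plane with $\mathcal O_K=\mathbb Z[\varpi]$ and $M\mid \mathrm N(\varpi)$. For $n\geq1$ put
$$\tau_n=-1/(p^n\varpi),\qquad y_n=a_p^n\,\varphi_E(\tau_n)\in E(H_{p^n})\otimes\mathbb Z_p .$$
These Heegner points are trace-compatible and have trace zero to $H_1$. Let $\lambda:\mathrm{Gal}(H_{p^\infty}/K)\to F$ be the homomorphism with $\lambda(\mathrm{rec}\,z)=\log(z/\bar z)$ for $z\in K_p^\times$. The **mock plectic invariant** is the limit of Kolyvagin derivative classes
$$\mathcal Q_\chi=\lim_n\sum_{\sigma\in \mathrm{Gal}(H_{p^n}/K)}\chi(\sigma)\lambda(\sigma)\,\delta(y_n^\sigma)\ \in H^1(K,V\otimes\chi)\otimes F. \tag{1}$$
The $n$-th sum is defined modulo $p^{n-O(1)}$, and it descends uniquely to $K$ because $E(H_{p^\infty})[p]=0$. Up to a non-zero rational factor, (1) is the invariant of Darmon–Fornea [DF, §3.5], who take $N=p$ and class number one. It is also, up to such a factor, the logarithm of the generalisation of Fornea–Gehrmann [FG, §2.2]. For $\chi=1$ we write $\mathcal Q$.

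### 1.2. Previous results

The best results known to me are the following. They assume that the mod $p$ representation of $E$ is surjective.

* **(K1)** $\mathcal Q_\chi$ is a Selmer class if and only if $L(E/K,\chi,1)=0$. This is the main theorem of [DF] (Theorem 3.8, building on [BD97]), as generalised in [FG, Prop. 2.11].
* **(K2)** If $L(E/K,1)=0$ and $\mathcal Q\ne0$, then $\dim H^1_f(K,V)=2$ and $\dim H^1_f(\mathbb Q,V_pE_2)\le1$ [FG, Thm. 1.3].
* **(K3)** $\mathcal Q$ lies in the $E_2$-eigenspace of complex conjugation if $\varepsilon=-1$, and in the $E_1$-eigenspace if $\varepsilon=+1$ [FG, Cor. 2.9].

Suppose $L(E/K,1)=0$. Conjecture 3.12 of [DF] predicts that $\mathcal Q\neq0$ exactly when the ranks of $(E_1,E_2)$ are $(1,1)$ if $\varepsilon=-1$, or $(2,0)$ if $\varepsilon=+1$. Conjecture 3.13 predicts that $\mathcal Q$ lies in the image of $\wedge^2E(K)$ under
$$\mathrm{Reg}(P\wedge P')=\delta(P)\log^-(P')-\delta(P')\log^-(P).$$
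Here $\log^\pm(P)=\log_E P\pm\overline{\log_E P}$.

Fornea's recent work [F] refines the construction, and still states non-vanishing and algebraicity as conjectures. To my knowledge, $\mathcal Q\neq0$ was not known in any case with $L(E/K,1)=0$. The algebraicity results of [FG′] concern different, purely local, plectic points over polyquadratic fields.

### 1.3. New results

**Theorem A.** *Suppose $\varepsilon=-1$. Then $\mathcal Q_\chi$ is a Selmer class, and*
$$\mathrm{loc}_p\,\mathcal Q_\chi\neq0\iff \mathrm{ord}_{s=1}L(E/K,\chi,s)=2 .$$
*If these conditions hold and $P_i\in E_i(\mathbb Q)$ are points of infinite order, then*
$$\mathcal Q_\chi=c\cdot\log_E(P_1)\cdot\delta(P_2)=\tfrac c2\,\mathrm{Reg}(P_2\wedge P_1)\qquad\text{for some } c\in\mathbb Q^\times .$$

Formula (12) below determines $c$ up to sign. The theorem assumes nothing about Tate–Shafarevich groups, $p$-adic heights or main conjectures.

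For example, take $E:y^2+y=x^3-x$, $p=37$ and $K=\mathbb Q(\sqrt{-2})$. By Cremona's tables, $E$ and its twist of conductor $2368$ both have analytic rank one. So $\mathcal Q\ne0$, as predicted in [FG, Example 1.5]. More generally, if $E$ is as in §1.1 and has analytic rank one, then [FH] supplies infinitely many $K$ for which $\mathcal Q$ is a non-zero Selmer class.

**Theorem B.** *Suppose that $\chi=1$, $\varepsilon=+1$, $L(E/K,1)=0$, and the mod $p$ representation is surjective.*

1. *We have $\mathrm{loc}_p\mathcal Q=0$. If $\mathrm{Sha}(E/K)[p^\infty]$ is finite, then $\mathcal Q$ lies in the $F$-span of $\mathrm{Reg}(\wedge^2E(K))$.*
2. *Suppose that $L(E_2,1)\ne0$, that $E_1(\mathbb Q)$ is infinite, and that the Mazur–Kitagawa function $L_p(f_\infty,\chi_1,k,k/2)$ has a zero of order exactly two at $k=2$. Then $\mathcal Q\neq0$.*

**Corollary C.** *Suppose that $\chi=1$ and the mod $p$ representation is surjective.*

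1. *The class $\mathrm{loc}_p\mathcal Q$ lies outside $H^1_f$ if the analytic ranks of $(E_1,E_2)$ are $(0,0)$. It is a non-zero element of $H^1_f$ if they are $(1,1)$. It is zero in every other case.*
2. *Let $\varepsilon=-1$, and assume that $E_2(\mathbb Q)$ is infinite or that $\mathrm{Sha}(E_2)[p^\infty]$ is finite. Then $\mathcal Q\ne0$ if and only if $L''(E/K,1)\ne0$. Moreover $\mathcal Q\in\mathrm{Reg}(\wedge^2E(K)\otimes\mathbb Q)$.*

Thus both conjectures of [DF] hold in analytic rank $(1,1)$, the second after tensoring with $\mathbb Q$. I do not prove integrality. For $\varepsilon=+1$ I prove neither rationality nor unconditional non-vanishing.

### 1.4. Method

Howard's big Heegner points give a class in two variables whose anticyclotomic derivative is $\mathcal Q_\chi$. A cup product computation relates this to the derivative in the weight (§3). We compute the weight derivative by comparing the big Heegner point of $K$ with that of a field in which $p$ splits (§§4–5).

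The relevance of Hida theory was anticipated in [DF] and developed, in a different way, in [F]. The arguments of §3 are in the spirit of [GS] and [V]. Applying the complex Gross–Zagier formula at ramified weight two points of a Hida family is an idea of Howard [H′]; see also [BCPV]. Proposition 5.1 is of Gross–Kohnen–Zagier type; compare [LN]. Integrals like the one in §4 appear in [Dis].

## 2. Results used

Global cohomology is taken with ramification restricted to a sufficiently large finite set of primes.

### 2.1. The Hida family

For the following facts see [H, §2.1] and [V, §§2.1–2.2]. Let $R$ be the branch through $f$ of the ordinary Hecke algebra of tame level $M$. It is a domain, finite over $\mathbb Z_p[[1+p\mathbb Z_p]]$, whose localisations at arithmetic primes are discrete valuation rings. Completion at the point of $f$ gives
$$R\hookrightarrow\mathcal A:=F[[x]],\qquad [z]\mapsto \exp(x\log z),\qquad x=k-2 .$$
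For $z\in\mathbb Z_p^\times$ put $\Theta(z)=[\langle z\rangle^{1/2}]$. We also view $\Theta$ as a Galois character through $\chi_{\rm cyc}$.

The self-dual twist $\mathbf T$ of Hida's representation is free of rank two over $R$. It specialises to $V$ at $f$, via $\varphi_E$. There is an exact sequence of $G_{\mathbb Q_p}$-modules
$$0\to\mathbf T^+=R(\chi_{\rm cyc}\Psi)\to\mathbf T\to\mathbf T^-=R(\Psi^{-1})\to0,\qquad \Psi=\Theta\cdot\mathrm{unr}(U_p)^{-1}. \tag{2}$$
Over $K_p$ it specialises to Tate's sequence $0\to\mathbb Q_p(1)\to V\to\mathbb Q_p\to0$, whose extension class is $q$.

A *wild point* is a weight two arithmetic point $\nu:R\to\overline{\mathbb Q}_p$ such that $\theta=\nu\circ\Theta$ has conductor $p^s$ with $s\ge2$. There are infinitely many. At a wild point, $f_\nu$ is a newform of level $Mp^s$ and character $\theta^2$. The specialisation $V_\nu$ of $\mathbf T$ belongs to the newform $g_\nu=f_\nu\otimes\theta^{-1}$, which has level $Mp^{2s}$ and trivial character.

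### 2.2. Big Heegner points

In this subsection $K$ is any admissible field, with $p$ split or inert, and $\tau_n$ is defined as in §1.1. Let $X_s$ be the modular curve of level $\Gamma_0(M)\cap\Gamma_1(p^s)$, and $J_s$ its Jacobian.

Howard [H, §2.2 and Prop. 2.3.1] constructs classes $\mathfrak X_{p^n}\in H^1(H_{p^n},\mathbf T)$, $n\ge0$, such that the classes $U_p^{-n}\mathfrak X_{p^n}$ are compatible under corestriction. At level $s$, the class $\mathfrak X_{p^n}$ is $U_p^{-s}$ times the corestriction from $H_{p^{n+s}}$ of the $\Theta^{-1}$-twisted Kummer class of the ordinary projection of $\tau_{n+s}\in X_s$. Indeed, Howard's CM point is
$$\big(\mathbb C/\langle1,p^{n+s}\varpi\rangle,\ \langle p^{n+s}\varpi/M\rangle,\ p^n\varpi\big),$$
and dividing by $p^{n+s}\varpi$ identifies it with $\tau_{n+s}$.

For a genus character $\chi$, let $Z(K,\chi)\in H^1(K,\mathbf T\otimes\chi)$ be the $\chi$-twisted corestriction of $\mathfrak X_1$.

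### 2.3. $p$-adic $L$-functions

Let $\xi$ be a quadratic character whose discriminant $D_\xi$ is prime to $N$. Fix periods $\Omega^\pm$ such that
$$L^*(\xi)=\sqrt{D_\xi}\,L(E,\xi,1)/\Omega^{\xi(-1)}\in\mathbb Q .$$
Integrating $\xi\Theta$ against the Mazur–Kitagawa measure ([Kit], [GS], [BD07, §1]) gives an element $\mathcal L_\xi$ of the local ring of $R$ at $f$. Its image in $\mathcal A$ is the expansion of $L_p(f_\infty,\xi,k,k/2)$, up to a normalising factor in $1+x\mathcal A$ that will not matter. The interpolation formula [MTT, §I.14] gives
$$\mathcal L_\xi(0)=(1-a_p\xi(p))\,L^*(\xi), \tag{3}$$
and, for all but finitely many wild points,
$$\nu(\mathcal L_\xi)=C_\nu^{\xi(-1)}\;\xi(p)^s\,\theta(D_\xi)\sqrt{|D_\xi|}\;L(g_\nu\otimes\xi,1). \tag{4}$$
The constants $C_\nu^\pm$ are independent of $\xi$. The factor $\xi(p)^s\theta(D_\xi)$ comes from factoring the Gauss sum of $\xi\theta^{-1}$.

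**Theorem 2.1** (Bertolini–Darmon, Mok). *Suppose $\varepsilon=-1$. Then $\mathcal L_{\chi_2}\in x^2\mathcal A$, and*
$$\mathcal L_{\chi_2}''(0)=\ell\cdot\log_E(P)^2$$
*for some $\ell\in\mathbb Q^\times$ and $P\in E_2(\mathbb Q)\otimes\mathbb Q$. We have $P\neq0$ if and only if $L'(E_2,1)\ne0$. Moreover $\ell/L^*(\chi_3)$ is a rational square for every quadratic $\chi_3$ of conductor prime to $ND$ satisfying*
$$\chi_3=\chi_2\text{ at }-1\text{ and at the primes dividing }M,\qquad \chi_3(p)=-\chi_2(p),\qquad L(E,\chi_3,1)\neq0. \tag{5}$$

This is [BD07, Thm. 5.4] when $E$ has a second multiplicative prime. Mok [M11, M21] removed that hypothesis. The last assertion is used only to pass from $c^2\in\mathbb Q$ to $c\in\mathbb Q$.

We also use the following results.

* The Gross–Zagier formula of Yuan–Zhang–Zhang, recalled in §5.
* The theorem of Gross–Zagier and Kolyvagin–Logachev [KL]. If a weight two newform with trivial character has analytic rank $r\le1$, then its abelian variety has Mordell–Weil rank $r$ over the Hecke field and finite $\mathrm{Sha}$.
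* [FH, Thm. B]. Prescribe a quadratic character at finitely many places, including $\infty$ and the primes dividing $N$. Then infinitely many such twists of $E$ have analytic rank $0$ or $1$, according to the root number.

## 3. The two derivatives

In this section $p$ is inert in $K$. Then $\chi$ is trivial on $G_{K_p}$. We identify $H^1(K_p,F)$ with $\mathrm{Hom}(K_p^\times,F)$, and $H^1(K_p,F(1))$ with $K_p^\times\hat\otimes F$. Up to sign, the cup product between these spaces is evaluation.

The functionals $\log^\pm(z)=\log_qz\pm\log_q\bar z$ are coordinates on
$$H^1_f(K_p,V)\otimes F=(K_p^\times\hat\otimes F)/Fq,$$
and $\log_E=\frac12(\log^++\log^-)$. Frobenius acts on Tate parameters by $z\mapsto\bar z^{\,a_p}$. Hence $\log^+$ vanishes on local points of $E_1$, and $\log^-$ vanishes on those of $E_2$.

Write $\Psi|_{G_{K_p}}=1+x\varrho+O(x^2)$. Then, on $K_p^\times$,
$$\lambda=\log^-,\qquad \varrho=\pm\tfrac12\log^+ . \tag{6}$$
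The first equality is the definition of $\lambda$. The second holds on units by the definition of $\Theta$. It also holds at $q$, by the argument of [GS]: sequence (2) lifts $q$ to $H^1(K_p,\mathcal A(\chi_{\rm cyc}\Psi^2))$, so $2\varrho\cup q=0$.

Let $\Gamma$ be the Galois group of the anticyclotomic $\mathbb Z_p$-extension of $K$. By Shapiro's lemma, the classes $U_p^{-n}\mathfrak X_{p^n}$ give a class in $H^1(K,\mathbf T\otimes_R R[[\Gamma]]\otimes\chi)$. Put $\mathcal B=F[[x,t]]$ and $\mathfrak m=(x,t)$, and map $R[[\Gamma]]$ to $\mathcal B$ by $\gamma\mapsto e^{t\lambda(\gamma)}$. We obtain
$$\kappa\in H^1(K,\mathbf V),\qquad \mathbf V=\mathbf T\otimes_R\mathcal B(\chi e^{t\lambda}).$$
Define $\mathbf V^\pm$ in the same way from $\mathbf T^\pm$. Setting $t=0$ in $\kappa$ gives $Z=Z(K,\chi)$.

Say that a class *vanishes to order $j$* if it is zero modulo $\mathfrak m^j$. It is then represented by a cocycle divisible by $\mathfrak m^j$. Reducing this cocycle modulo $\mathfrak m^{j+1}$ gives its *term of degree $j$*. For $\mathbf V$ and $\mathbf V^+$ this term is a well-defined cohomology class, since $H^0(K_p,V)=H^0(K_p,\mathbb Q_p(1))=0$.

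At $x=0$, the class $\kappa$ is given by the sums $\sum_\sigma\chi(\sigma)e^{t\lambda(\sigma)}\delta(y_n^\sigma)$. The $y_n$ have trace zero, so $\kappa$ vanishes to order $1$. By (1), its term of degree one is
$$x\,\dot Z+t\,\mathcal Q_\chi ,$$
where $\dot Z\in H^1(K,V\otimes\chi)\otimes F$ is the derivative of $Z$ at $x=0$.

**Lemma 3.1.** *The class $\mathrm{loc}_p\kappa$ is the image of a unique $\kappa^+\in H^1(K_p,\mathbf V^+)$. Setting $t=0$ gives the unique lift $Z^+$ of $\mathrm{loc}_pZ$ to $H^1(K_p,\mathbf T^+\otimes\mathcal A)$.*

*Proof* (compare [H, §2.4]). Uniqueness holds because $\mathbf V^-$ and $\mathbf T^-\otimes\mathcal A$ have no invariants.

Let $\omega$ be the character of $G_{K_p}$ on $\mathbf T^-\otimes R[[\Gamma]]$. Let $z$ be a cocycle representing the image of our class in this module. Specialise at a wild point $\nu$ and a finite order character of $\Gamma$. The specialised class comes from points on an abelian variety, so it lies in $H^1_f$. The specialisation of $\omega$ is potentially unramified, and it is non-trivial on $\mathbb Z_p^\times$. Its $H^1_f$ is therefore zero, so $z$ specialises to a coboundary.

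These specialisations are Zariski dense. Hence
$$(\omega(g)-1)z(h)=(\omega(h)-1)z(g)\qquad\text{for all }g,h\in G_{K_p}.$$
In $\mathcal B$ we have $\omega\equiv1+t\lambda-x\varrho \pmod{\mathfrak m^2}$. By (6) we can choose $g,h$ such that $\omega(g)-1$ and $\omega(h)-1$ generate $\mathfrak m$. These two elements are coprime, so $z(g)=(\omega(g)-1)b$ for some $b\in\mathcal B$. The displayed identity now shows that $z$ is the coboundary of $b$. ∎

The *singular part* of a class in $H^1(K_p,V)\otimes F$ is its image in $H^1(K_p,F)$. It vanishes exactly on $H^1_f$.

**Lemma 3.2.** *Let $j\ge0$. Suppose that $\kappa^+$ vanishes to order $j$ and $\kappa$ vanishes to order $j+1$. Then the term of degree $j$ of $\kappa^+$ is $q\otimes w$ for some $w\in\mathfrak m^j/\mathfrak m^{j+1}$. The term of degree $j+1$ of $\mathrm{loc}_p\kappa$ has singular part $\pm w\,(t\lambda-x\varrho)$.*

*Proof.* Represent $\mathrm{loc}_p\kappa$ and $\kappa^+$ by cocycles $z$ and $z^+$ with values in $\mathfrak m^{j+1}\mathbf V$ and $\mathfrak m^j\mathbf V^+$. Then $z-z^+=\partial e$ for some $e\in\mathbf V$. Since $H^0(K_p,\mathbf V/\mathfrak m^j)=0$, we have $e\in\mathfrak m^j\mathbf V$. Let $e^-$ be its image in $\mathbf V^-$.

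Modulo $\mathfrak m^{j+1}$ we have $z^+=-\partial e$. This represents $\pm q\otimes e^-$, because $q$ is the extension class of $V$. Projecting to $\mathbf V^-$, the cocycle $z$ becomes $\partial e^-\equiv(t\lambda-x\varrho)e^-\pmod{\mathfrak m^{j+2}}$. ∎

Take $j=0$. Then $\kappa^+(0,0)=Z^+(0)=a_0q$ for some $a_0\in F$, and $\mathrm{loc}_p\mathcal Q_\chi$ has singular part $\pm a_0\lambda$. Since $H^1(K_v,V\otimes\chi)=0$ for $v\nmid p$, we obtain
$$\mathcal Q_\chi\text{ is a Selmer class}\iff Z^+(0)=0. \tag{7}$$

**Proposition 3.3.** *If $Z^+(0)=0$, then $\mathcal Q_\chi$ and $\dot Z$ are Selmer classes, and*
$$\log^-(\mathcal Q_\chi)=0,\qquad\log^+(\dot Z)=0,\qquad \log_E(\mathcal Q_\chi)=\pm2\log_E(\dot Z).$$

*Proof.* The class $\kappa^+$ vanishes to order $1$. Write its term of degree one as $xu+tv$, with $u,v\in H^1(K_p,F(1))$. Then $u$ lifts $\mathrm{loc}_p\dot Z$ and $v$ lifts $\mathrm{loc}_p\mathcal Q_\chi$, so both classes are Selmer.

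The character of $\mathbf V^+$ is $\chi_{\rm cyc}\cdot(1+x\varrho+t\lambda+\cdots)$. The degree two part of the cocycle identity for $\kappa^+$ therefore gives
$$(x\varrho+t\lambda)\cup(xu+tv)=0\quad\text{in }H^2(K_p,F(1))\otimes\mathfrak m^2/\mathfrak m^3 .$$
The coefficients of $t^2$, $x^2$ and $xt$ give $\lambda(v)=0$, $\varrho(u)=0$ and $\varrho(v)=-\lambda(u)$. By (6), the first two are the first two claims. The third then reads
$$\log_Ev=\tfrac12\log^+v=\pm\log^-u=\pm2\log_Eu.\qquad∎$$

## 4. A toric integral

Let $\mu$ be a unitary character of $\mathbb Q_p^\times$ of conductor $p^s$, with $s\ge2$ and $\mu(-1)=1$. Let $\pi=\pi(\mu,\mu^{-1})$ be the principal series. Fix an additive character $\mathbf e$ of $\mathbb Q_p$ with kernel $\mathbb Z_p$. Realise $\pi$ in its Kirillov model, with the invariant bilinear form
$$(\phi_1,\phi_2)=\int\phi_1(y)\phi_2(-y)\,d^\times y .$$

Consider the vectors on which $\left(\begin{smallmatrix}a&*\\ *&d\end{smallmatrix}\right)\in K_0(p^s)$ acts by $\mu(a/d)$. Twisting by $\mu^{-1}$ identifies them with the new vectors of $\pi(1,\mu^{-2})$. So they form a line, spanned by
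$$\phi(y)=\mu(y)|y|^{1/2}\,\mathbf 1_{\mathbb Z_p}(y).$$

Let $K$ be admissible, with $p$ split or inert, and let $\eta$ be its quadratic character. Let $b$ and $n$ be the trace and norm of $\varpi$. The point $\tau_s$ is fixed by the embedding $\iota:K\to M_2(\mathbb Q)$ given by
$$\iota(z+\varpi)=\begin{pmatrix}z&-p^{-s}\\ p^sn&z+b\end{pmatrix}.$$
On $K_p^\times/\mathbb Q_p^\times$ use the Haar measure $dh=dz/|\mathrm N(z+\varpi)|$, where $h=z+\varpi$ and $z\in\mathbb Q_p$. It gives the image of the units the volume $1-\eta(p)/p$.

**Lemma 4.1.** *There is a constant $C_\mu$, independent of $K$ and $\varpi$, such that*
$$\int_{K_p^\times/\mathbb Q_p^\times}(\pi(\iota h)\phi,\phi)\,dh=C_\mu\,\mu(D)\,\eta(p)^s .$$

*Proof.* Put $\Phi(g)=(\pi(g)\phi,\phi)$ and $\mu_1=\mu|\cdot|^{1/2}$. For $0\neq a\in\mathbb Z_p$, the Kirillov action gives
$$\Phi\begin{pmatrix}a&\beta\\0&1\end{pmatrix}=\mu_1(a)\int_{\mathbb Z_p}\mathbf e(\beta y)\mu_1(y)^2d^\times y=\begin{cases}G\,\mu_1(a/\beta^2)&\text{if }|\beta|\ge p^s,\\0&\text{if }|\beta|<p^s.\end{cases} \tag{8}$$
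Here $G=\int_{|y|=p^s}\mathbf e(y)\mu_1(y)^2d^\times y$. Only the shell $|\beta y|=p^s$ contributes, since $\mu^2$ has conductor $p^s$.

Suppose $z\notin\mathbb Z_p$. Then $z^{-1}\iota(z+\varpi)\in K_0(p^s)\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ with $\beta=-p^{-s}/z$. So $\Phi(\iota(z+\varpi))=0$ by (8).

Suppose $z\in\mathbb Z_p$, and put $\Delta=\mathrm N(z+\varpi)$. Then
$$\iota(z+\varpi)=\begin{pmatrix}1&0\\p^s(1-z-b)&1\end{pmatrix}\begin{pmatrix}\Delta&-p^{-s}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\p^s(\Delta-z)&1\end{pmatrix}.$$
The outer matrices fix $\phi$, so $\Phi(\iota(z+\varpi))=G\mu_1(p^{2s}\Delta)$.

Put $w=2z+b$, so that $4\Delta=w^2-D$. Our integral is $G\mu_1(p^{2s}/4)$ times
$$J=\int_{\mathbb Z_p}\mu(w^2-D)\,|w^2-D|^{-1/2}\,dw .$$
The map $w\mapsto w^2-D$ sends each non-zero residue class modulo $p$ bijectively onto a residue class, and preserves measure there. Every residue class is stable under multiplication by $1+p\mathbb Z_p$, on which $\mu$ is non-trivial. So the units $w$ contribute zero, and
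$$J=\mu(D)\int_{p\mathbb Z_p}\mu(1-w^2/D)\,dw .$$

On $p\mathbb Z_p$ write $\mu(1+y)=\mathbf e(c_\mu\log(1+y))$, where $|c_\mu|=p^s$. The substitution $w'=w\,\big(-Dw^{-2}\log(1-w^2/D)\big)^{1/2}$ is an isometry of $p\mathbb Z_p$. It turns the last integral into $\int_{p\mathbb Z_p}\mathbf e(-c_\mu w'^2/D)\,dw'$. This is a normalised quadratic Gauss sum modulo $p^{s-2}$. It therefore equals $\left(\frac Dp\right)^{s-2}=\eta(p)^s$ times its value for $D=1$. ∎

## 5. Comparison of big Heegner points

For a quadratic character $\psi$ put $\mathcal H_\psi=H^1(\mathbb Q,\mathbf T\otimes_R\mathcal A\otimes\psi)$. Since $H^0(\mathbb Q,V\otimes\psi)=0$, this is a free $\mathcal A$-module of finite rank. The quotient $\mathcal H_\psi/x\mathcal H_\psi$ injects into $H^1(\mathbb Q,V\otimes\psi)\otimes F$.

**Proposition 5.1.** *Let $\psi,\xi,\xi'$ be quadratic characters with $D_\psi$ prime to $D_\xi D_{\xi'}$. Suppose that $K=\mathbb Q(\sqrt{D_\psi D_\xi})$ and $K'=\mathbb Q(\sqrt{D_\psi D_{\xi'}})$ are admissible, and that $\mathcal L_{\xi'}\neq0$. Let $\chi,\chi'$ be the genus characters obtained by restricting $\psi$. Then $Z=Z(K,\chi)$ and $Z'=Z(K',\chi')$ are restrictions of unique elements of $\mathcal H_\psi$, and*
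$$\mathcal L_{\xi'}\cdot Z\otimes Z=u\cdot\mathcal L_\xi\cdot Z'\otimes Z'\quad\text{in }\mathcal H_\psi\otimes_{\mathcal A}\mathcal H_\psi$$
*for some $u\in1+x\mathcal A$.*

The prime $p$ may behave differently in $K$ and in $K'$.

*Proof.* Fix a wild point $\nu$ at which (4) holds for $\xi$ and $\xi'$, and at which $\nu(\mathcal L_{\xi'})\ne0$. This excludes finitely many points. Let $g=g_\nu$, with automorphic representation $\pi$, abelian variety $A$ and totally real Hecke field $L$. As in [YZZ], realise the finite part of $\pi$ over $L$ on $\varinjlim_U\mathrm{Hom}^0(J_U,A)$. We extend scalars along the fixed embedding $L\subset\overline{\mathbb Q}$.

*Step 1: the specialisation of $Z$.* Let $U\subset K_0(Mp^s)$ consist of the matrices whose diagonal entries are $1$ modulo $p^s$. Then $X_U=X_s\times\mathrm{Spec}\,\mathbb Q(\mu_{p^s})$, so $T_pJ_U$ is induced from $T_pJ_s$. The projection $T_pJ_s\otimes\theta^{-1}\to V_\nu$ thus gives a $G_{\mathbb Q}$-equivariant map $T_pJ_U\to V_\nu$. By Faltings' theorem, this map is a vector $\phi\in\pi^U\otimes\overline{\mathbb Q}_p$. It does not depend on $K$.

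The covering group of $X_U\to X_s$ is one of the two diagonal copies of $(\mathbb Z/p^s)^\times$. By construction it acts on $\phi$ through $\theta^{\pm1}$. The central character of $\pi$ is trivial, so $K_0(p^s)$ acts on $\phi$ through $\theta^{\pm1}(a/d)$.

Now $\pi_p=\pi(\mu,\mu^{-1})$ with $\mu$ unitary and $\mu|_{\mathbb Z_p^\times}=\theta^{\pm1}$. After labelling $\mu$ suitably and rescaling $\phi$, we may assume that $\phi$ is algebraic, that $\phi_v$ is the new vector for $v\neq p$, and that $\phi_p$ is the vector of §4. By §2.2, $\nu(Z)=c_\nu\,\delta(W)$, where $c_\nu$ is independent of $K$ and
$$W=\sum_{\sigma\in\mathrm{Gal}(H_{p^s}/K)}\chi(\sigma)\,\phi([\tau_s,1])^\sigma .$$
(Howard passes to degree zero by the ordinary projector, and [YZZ] by the Hodge class. The two agree in $A\otimes_L\overline{\mathbb Q}_p$, as one sees by applying $T_l-l-1$ for a prime $l\equiv1\bmod Mp^s$.) Likewise $\nu(Z')=c_\nu\delta(W')$.

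*Step 2: the height of $W$.* Let $h_K$ be the class number of $K$. Let $W^0$ be the average obtained by dividing $W$ by
$$[H_{p^s}:K]=h_K\,p^s\,L(1,\eta_p)^{-1}.$$
Identify $A$ with its dual up to isogeny. For the $L$-bilinear Néron–Tate pairing, [YZZ, Thm. 1.2] states that
$$\langle W^0,W^0\rangle=\frac{\zeta(2)\,L'(\frac12,\pi,\chi)}{4L(1,\eta)^2L(1,\pi,\mathrm{ad})}\prod_v\alpha_v,$$
where
$$\alpha_v=\frac{L(1,\eta_v)L(1,\pi_v,\mathrm{ad})}{\zeta_v(2)L(\frac12,\pi_v,\chi_v)}\int_{K_v^\times/\mathbb Q_v^\times}(\pi_v(\iota h)\phi_v,\phi_v)\,\chi_v(h)\,dh .$$
The $L$-functions are complete, and the product measure gives $K^\times\mathbb A^\times\backslash\mathbb A_K^\times$ the volume $2L(1,\eta)$.

Define $\alpha_v^0$ by the same formula, using the measure that gives volume one to the image of the local units, or to $\mathbb C^\times/\mathbb R^\times$. Then $\prod\alpha_v=(2L(1,\eta)/h_K)\prod\alpha_v^0$. The local factors are as follows.

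* The factor $\alpha^0_\infty$ is independent of $K$.
* If $v\nmid Mp$, then $\phi_v$ is spherical, $\chi_v$ is unramified, and $\iota(\mathcal O_{K,v})\subset M_2(\mathbb Z_v)$. So $\alpha_v^0=(\phi_v,\phi_v)$. This standard evaluation includes the primes $v\mid D$; see [CST, §3].
* If $v\mid M$, then $\iota(\varpi)$ is upper triangular modulo $M$, with diagonal entries $0$ and $b\in\mathbb Z_v^\times$. So $\iota(K_v^\times)$ is conjugate to the diagonal torus under $K_0(M)_v$. Since $\chi_v=\psi_v\circ\mathrm N$, the factor $\alpha_v^0$ depends only on $\phi_v$ and $\psi_v$.
* At $p$ we have $L(\frac12,\pi_p,\chi_p)=1$. Apply Lemma 4.1 to $\mu\psi_p$. It shows that $\alpha_p^0$ is $L(1,\eta_p)^2\mu(D)\eta(p)^s$ times a constant independent of $K$.

On multiplying by $[H_{p^s}:K]^2$, the factors $L(1,\eta_p)$ cancel. By the class number formula, $h_K/L(1,\eta)$ is an absolute constant times $\sqrt{|D|}$. Hence
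$$\langle W,W\rangle=C\,\sqrt{|D|}\;\mu(D)\,\eta(p)^s\,L'(g/K,\chi,1), \tag{9}$$
where $C$ depends only on $\nu$ and $\psi$. The same formula, with the same $C$, holds for $W'$.

Note also that $W=0$ if $L'(g/K,\chi,1)=0$. Indeed, in that case the formula of [YZZ] and positivity of the height show that the Heegner functional kills every $L$-rational vector of $\pi$. It then kills all vectors. The same applies to $W'$.

*Step 3: the identity at $\nu$.* By (4) we have $L(g\otimes\xi',1)\neq0$, so $g\otimes\xi'$ has root number $+1$. Twisting $g$ by a quadratic character of conductor prime to $N$ multiplies its root number by the value of that character at $-M$. Admissibility gives $\xi(-M)=\xi'(-M)=-\psi(-M)$. So $g\otimes\psi$ has root number $-1$, and
$$L'(g/K,\chi,1)=L'(g\otimes\psi,1)\,L(g\otimes\xi,1).$$
The analogous formula holds for $K'$. Now $D=D_\psi D_\xi$ and $\eta=\psi\xi$, and $\xi,\xi'$ have the same parity. Comparing (9) with (4) gives
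$$\nu(\mathcal L_{\xi'})\,\langle W,W\rangle=\theta(D_\xi/D_{\xi'})^{e}\;\nu(\mathcal L_\xi)\,\langle W',W'\rangle. \tag{10}$$
Here $e=0$ or $-2$, according as $\mu|_{\mathbb Z_p^\times}$ is $\theta$ or $\theta^{-1}$. The identity makes sense because $\nu(\mathcal L_\xi)/\nu(\mathcal L_{\xi'})$ is algebraic.

A priori, $W$ lies in the sum of the Mordell–Weil spaces of the twists $A^\psi$ and $A^\xi$. If $W\ne0$, then $L'(g\otimes\psi,1)L(g\otimes\xi,1)\ne0$. By Kolyvagin–Logachev, the first space is then a line and the second is zero. The same applies to $W'$.

So either $W=W'=0$, or both lie on the Mordell–Weil line of $A^\psi$, where the pairing is non-degenerate. In both cases $\nu(Z)$ and $\nu(Z')$ lie in $H^1(\mathbb Q,V_\nu\otimes\psi)$, and (10) gives
$$\nu(\mathcal L_{\xi'})\;\nu(Z)\otimes\nu(Z)=\theta(D_\xi/D_{\xi'})^{e}\,\nu(\mathcal L_\xi)\;\nu(Z')\otimes\nu(Z'). \tag{11}$$

*Step 4: passing to the family.* One value of $e$ occurs for infinitely many $\nu$. For this value put $u=\Theta(D_\xi/D_{\xi'})^e\in1+x\mathcal A$.

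We use [H, Lemma 2.1.7]: an element of a finitely generated $R$-module $Y$ is torsion if it lies in $\mathfrak pY_{\mathfrak p}$ for infinitely many arithmetic primes $\mathfrak p$. Let $Y$ be the first cohomology over $\mathbb Q$ of a quadratic twist of $\mathbf T$. Since $R_{\mathfrak p}$ is a discrete valuation ring, $Y_{\mathfrak p}/\mathfrak pY_{\mathfrak p}$ injects into the cohomology of the specialisation. The corresponding statement for $Y\otimes_RY$ follows.

We have $H^1(K,\mathbf T\otimes\chi)=H^1(\mathbb Q,\mathbf T\otimes\psi)\oplus H^1(\mathbb Q,\mathbf T\otimes\xi)$. By Step 3, the $\xi$-component of $Z$ is torsion, and so is the $\xi'$-component of $Z'$. By (11), the difference of the two sides of the asserted identity is torsion, once the denominators of $\mathcal L_\xi$ and $\mathcal L_{\xi'}$ are cleared. Torsion elements map to zero in free $\mathcal A$-modules. ∎

## 6. Proof of Theorem A

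Let $\varepsilon=-1$. The local conditions in (5) force the twist of $E$ by $\chi_3$ to have root number $+1$. By [FH] we can choose $\chi_3$ satisfying (5), with discriminant $D_3$ prime to $ND$ and $|D_3|>4$.

The field $K'=\mathbb Q(\sqrt{D_1D_3})$ is admissible, and $p=\mathfrak p\bar{\mathfrak p}$ splits in it. By (3), $\mathcal L_{\chi_3}(0)=2L^*(\chi_3)\neq0$. So Proposition 5.1 applies with $(\psi,\xi,\xi')=(\chi_1,\chi_2,\chi_3)$.

**The Selmer property.** We have $Z\in\mathcal H_{\chi_1}$. By the uniqueness in Lemma 3.1, $Z^+$ lies in the summand $H^1(\mathbb Q_p,\mathbf T^+\otimes\mathcal A\otimes\chi_1)$. Since $E_1$ is non-split, the unramified quotient of $V\otimes\chi_1$ has no $G_{\mathbb Q_p}$-invariants. So $Z^+(0)$ is determined by its image $\mathrm{loc}_pZ(0)=0$, and therefore $Z^+(0)=0$. Thus Proposition 3.3 applies, and $\mathcal Q_\chi$ is Selmer.

**The value $Z'(0)$.** Consider the $p+1$ points of $X_0(N)$ given by the isogenies $\mathbb C/\Lambda\to\mathbb C/\mathcal O_{K'}$, where $\Lambda\subset\mathcal O_{K'}$ has index $p$, together with the fixed level $M$ structure. They form a fibre of a degeneracy map to $X_0(M)$. Since $f$ is new at $p$, their images under $\varphi_E$ sum to a torsion point.

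The $p-1$ lattices that are not ideals give the $\mathrm{Gal}(H'_p/H'_1)$-orbit of $\tau'_1$. The other two give Heegner points $z_{\mathfrak p}$ and $z_{\bar{\mathfrak p}}$ of conductor one. Put
$$y'=\sum_{\sigma\in\mathrm{Gal}(H_1'/K')}\chi'(\sigma)\,\varphi_E(z_{\mathfrak p})^\sigma .$$
The point $w_pz_{\mathfrak p}$ is the conjugate of $z_{\bar{\mathfrak p}}$ by $\mathrm{Frob}_{\mathfrak p}^{\pm1}$. Also $\varphi_E\circ w_p=-a_p\varphi_E$ up to torsion, and $\chi'(\mathfrak p)=\chi_1(p)=-a_p$. So $z_{\bar{\mathfrak p}}$ has the same twisted trace $y'$, up to torsion. By §2.2,
$$Z'(0)=\pm2\,\delta(y').$$
In particular $y'\in E_1(\mathbb Q)\otimes\mathbb Q$. By the Gross–Zagier formula, $y'\neq0$ in this space if and only if $L'(E_1,1)L(E,\chi_3,1)\neq0$. This holds if and only if $L'(E_1,1)\ne0$.

**The formula.** Since $Z(0)=0$, we have $Z\in x\mathcal H_{\chi_1}$. Divide the identity of Proposition 5.1 by $x^2$ and set $x=0$:
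$$2L^*(\chi_3)\;\dot Z\otimes\dot Z=\tfrac12\mathcal L''_{\chi_2}(0)\cdot4\;\delta(y')\otimes\delta(y').$$
Together with Proposition 3.3, this gives
$$\boxed{\ \log_E(\mathcal Q_\chi)^2=\frac{4\,\mathcal L_{\chi_2}''(0)}{L^*(\chi_3)}\,\log_E(y')^2\ } \tag{12}$$
By Theorem 2.1, $\mathcal L''_{\chi_2}(0)/L^*(\chi_3)=r^2\log_E(P)^2$ for some $r\in\mathbb Q^\times$. Hence
$$\dot Z=\pm r\log_E(P)\,\delta(y'),\qquad \log_E(\mathcal Q_\chi)=\pm2r\,\log_E(P)\log_E(y'). \tag{13}$$

Because $\log^-(\mathcal Q_\chi)=0$, the class $\mathrm{loc}_p\mathcal Q_\chi$ is non-zero if and only if $\log_E(\mathcal Q_\chi)\ne0$. The kernel of $\log_E$ on $E(K_p)$ is the torsion subgroup. By (13), $\mathrm{loc}_p\mathcal Q_\chi\neq0$ if and only if $P\neq0$ and $y'\ne0$. This is equivalent to $L'(E_1,1)L'(E_2,1)\neq0$, which proves the first assertion.

Assume now that these conditions hold. By Gross–Zagier and Kolyvagin, $H^1_f(K,V\otimes\chi)$ has basis $\delta(P_1),\delta(P_2)$. Moreover $y'=m_1P_1$ and $P=m_2P_2$ with $m_1,m_2\in\mathbb Q^\times$. The functional $\log^-$ kills $\mathcal Q_\chi$ and $P_2$, but not $P_1$. So $\mathcal Q_\chi$ is a multiple of $\delta(P_2)$, and (13) gives
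$$\mathcal Q_\chi=c\,\log_E(P_1)\,\delta(P_2),\qquad c=\pm2rm_1m_2\in\mathbb Q^\times .$$
Finally, $\mathrm{Reg}(P_2\wedge P_1)=2\log_E(P_1)\delta(P_2)$. ∎

*Remark.* Formula (13) also gives $2\dot Z=\pm c\,\log_E(P_2)\,\delta(P_1)$. So the weight derivative supplies the component of the plectic determinant of $P_1\wedge P_2$ that $\mathcal Q_\chi$ misses, in line with the expectation at the end of [DF].

## 7. Proofs of Theorem B and Corollary C

**Theorem B(1).** By (K1) and (7), Proposition 3.3 applies, so $\log^-(\mathcal Q)=0$. By (K3), $\mathcal Q$ lies in the $E_1$-eigenspace, so $\log^+(\mathcal Q)=0$. Hence $\mathrm{loc}_p\mathcal Q=0$.

For the second claim we may suppose $\mathcal Q\ne0$. By (K2) and the finiteness hypothesis, $E(K)$ has rank two and spans the Selmer group. By (K3), $E_1(\mathbb Q)$ is infinite. So $\log^-$ is a non-zero functional on the plane $E(K)\otimes F$. Its kernel contains $\mathcal Q$, and is spanned by $\mathrm{Reg}(P\wedge P')$ for any independent $P,P'\in E(K)$.

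**Theorem B(2).** By [FH], choose a quadratic $\chi_3$ that agrees with $\chi_1$ at $-1$ and at all primes dividing $N$, has discriminant $D_3$ prime to $ND$ with $|D_3|>4$, and satisfies $L(E,\chi_3,1)\neq0$. The field $K'=\mathbb Q(\sqrt{D_2D_3})$ is admissible and $p$ is inert in it. We have
$$L(E/K',\chi',1)=L(E_2,1)L(E,\chi_3,1)\ne0 .$$
By (K1) and (7) for $(K',\chi')$, we get $Z'^+(0)=a_0'q$ with $a_0'\neq0$. In particular $Z'\neq0$, although $Z'(0)=0$.

Apply Proposition 5.1 with $(\psi,\xi,\xi')=(\chi_2,\chi_1,\chi_3)$. It gives $Z=\rho Z'$ for some $\rho\in\mathrm{Frac}\,\mathcal A$ with $\rho^2=u\,\mathcal L_{\chi_1}/\mathcal L_{\chi_3}$. By (3), $\mathcal L_{\chi_3}$ is a unit. The hypothesis on $\mathcal L_{\chi_1}$ therefore gives $\rho\in x\mathcal A^\times$. Consequently $\dot Z=0$ and $Z^+(0)=0$, and the linear term of $Z^+=\rho Z'^+$ is $ax\cdot q$ with $a\ne0$.

Suppose that $\mathcal Q=0$. Then $\kappa$ vanishes to order $2$, and Lemma 3.2 applies with $j=1$ and $w=ax+bt$ for some $b\in F$. Let $\zeta\in H^1(K,V)\otimes F$ be the coefficient of $xt$ in the term of degree two of $\kappa$. Its singular part at $p$ is $\pm(a\lambda-b\varrho)$.

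Let $Y\in E_1(\mathbb Q)$ have infinite order. The local Tate pairings of $\zeta$ with $\delta(Y)$ sum to zero, and they vanish away from $p$. So $a\lambda(Y)-b\varrho(Y)=0$. By (6), $\varrho(Y)=0$ and $\lambda(Y)=2\log_E(Y)\neq0$. This contradicts $a\neq0$. ∎

**Corollary C.** Part (1) combines (K1), Theorem A and Theorem B(1).

For part (2), suppose $\mathcal Q\neq0$. By (K2) and (K3), $\mathcal Q$ spans $H^1_f(\mathbb Q,V_pE_2)\otimes F$. Under either hypothesis, this line is spanned by a point of infinite order. So $\mathrm{loc}_p\mathcal Q\neq0$. Theorem A then gives both $L''(E/K,1)\ne0$ and the regulator formula. The converse implication is part of Theorem A, and the regulator statement is trivial when $\mathcal Q=0$. ∎
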